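\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Samp}{\mathsf{Samp}}

\title{Explicit Almost-Optimal Error Reduction\\ via Steered Expander Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of lowering the error of a randomized algorithm with as few repetitions and as few random bits as possible. If the algorithm uses $r$ random bits and has constant one-sided error $p$, then black-box reduction to error $\delta$ needs about $\log(1/\delta)/\log(1/p)$ runs and about $r+\log(1/\delta)$ bits. Expander walks attain the first bound but spend $r+2\log(1/\delta)$ bits. Extractors attain the second but use more runs.

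We give an explicit scheme that attains both bounds with leading constant $1+\eta$, for any $\eta>0$. As in the free expander walks of Hsieh, Mohanty, and Zhang \cite{HMZ26}, it moves through an ensemble of graphs, most of which are good for any fixed test. Here the next graph is selected by the random bits spent so far. We also obtain hitters with optimal leading constants at every density, and we reduce the coefficient of $\log(1/\delta)$ in the randomness of sample-optimal samplers from $4+\eta$ to $2+\eta$.
\end{abstract}

\section{Introduction}

One of the oldest questions in pseudorandomness is how cheaply the error of a randomized algorithm can be reduced. Suppose an algorithm uses $r$ random bits and has one-sided error $p$, so that it fails on an unknown set $B\subseteq\zo^r$ of density at most $p$. We wish to stretch a short seed into $k$ strings that all lie in $B$ with probability at most $\delta$. When $2^r$ is large, such a scheme needs
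\[
k\ \ge\ (1-o(1))\,\frac{\log(1/\delta)}{\log(1/p)}\ \text{ runs}
\qquad\text{and}\qquad
r+(1-o(1))\log(1/\delta)\ \text{ random bits};
\]
see \cite{CEG95,RT00} and Section~\ref{sec:lower}. Alev and First \cite{AF26} recently proved further lower bounds of this kind in the language of hypergraphs. A random scheme meets both bounds at once. To our knowledge, no explicit one was known to do so.

There are two classical approaches. The first is to walk on an expander \cite{AKS87,CW89,IZ89}. With Ramanujan graphs, this gives an almost-optimal number of runs using $r+(2+\eta)\log(1/\delta)$ bits. The factor of $2$ comes from the relation between degree and second eigenvalue. Goldreich \cite[Section 6]{Gol11} discusses it as one of the two losses that separate explicit sample-optimal samplers, at $r+(4+\eta)\log(1/\delta)$ bits, from the lower bound.

The second approach uses extractors. Reingold, Vadhan, and Wigderson \cite{RVW00} need only $r+(1+\eta)\log(1/\delta)$ bits, but make $\poly(\log(1/\delta))$ runs. When $r=\Theta(\log(1/\delta))$, Zuckerman's linear-degree extractors \cite{Zuc07} bring this down to $O(\log(1/\delta))$ runs, with a large constant that depends on $\eta$. Xun and Zuckerman \cite{XZ25} subsample the output of \cite{RVW00}, and pay for this with a second, independent seed.

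We show that neither resource has to be sacrificed for the other.

\begin{theorem}\label{thm:main}
Fix rationals $p,\eta\in(0,1)$. For every $r$ and every sufficiently small $\delta$, there is a map $G:\zo^\rho\to(\zo^r)^k$, computable in time $\poly(r,\log(1/\delta))$, with
\[
k\le(1+\eta)\frac{\log(1/\delta)}{\log(1/p)}
\qquad\text{and}\qquad
\rho\le r+(1+\eta)\log(1/\delta),
\]
such that $\Pr_y[G(y)\in B^k]\le\delta$ for every $B\subseteq\zo^r$ of density at most $p$.
\end{theorem}

The threshold on $\delta$ depends only on $p$ and $\eta$. In graph terms, $G$ is a strongly explicit disperser whose left degree is within a factor $1+O(\eta)$ of optimal and whose entropy loss is $O(\eta\log(1/\delta))$.

\begin{remark}
For two-sided error we do not reach the lower bound on randomness. We match the number of runs given by the Chernoff bound, up to a factor $1+\eta$, using $r+(2+\eta)\log(1/\delta)$ bits (Theorem~\ref{thm:two-sided}). This removes one of the two factors of $2$ in Goldreich's discussion and leaves the other.
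\end{remark}

\subsection{Overview}

We first explain where walks lose. On a $d$-regular expander with normalized second eigenvalue $\lambda$, each step stays in $B$ at a rate of at most $p+\lambda$. To make this comparable to $p$ we need $\lambda\approx p$, and hence $d\approx1/p^2$. Each bit of confidence therefore costs two random bits.

This loss is real. Take a small set of vertices, and let $B$ contain everything within $k/2$ steps of it. Every walk whose midpoint is in the small set stays inside $B$, and the small set can have density about $d^{-k/2}$. The second half of the walk has forgotten the first half, so a single choice of $B$ defeats both.

\paragraph{Steered walks.}
Our construction parallels the idea behind free expander walks \cite{HMZ26}: a fixed test can be atypical for only a few members of a suitable ensemble of graphs, so one should keep changing the graph. Their schedule of graphs is fixed in advance. That suffices for bias amplification, but the example above defeats every fixed schedule (Proposition~\ref{prop:walks}). We instead let the history choose the graph.

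The ensemble we use comes from \cite{RVW00}. It contains a graph $H_w$ of degree $\poly(|w|)$ for every word $w$. For any fixed $B$, the neighborhood of $u$ in $H_w$ sees the right density of $B$ for all but roughly a $2^{-|w|}$ fraction of the pairs $(u,w)$. We call such a neighborhood a \emph{cloud}.

Split the $k$ runs into $m$ stages of $b$ runs each. The seed consists of a vertex $u$, a short initial word $y_0$, and words $y_1,\dots,y_m$ of $s\approx b\log(1/p)$ bits each. Stage $j$ takes the cloud of $u$ in $H_{y_0y_1\cdots y_{j-1}}$, and uses $y_j$ to pick $b$ points from it. A cloud is small, so picking these points efficiently is a much smaller instance of the same problem.

Now consider the last stage $j$ whose cloud is atypical. That cloud is atypical with probability about $2^{-(j-1)s}$. Each later stage has a typical cloud, and lands entirely in $B$ with probability about $2^{-s}$. The product is
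\[
2^{-(j-1)s}\cdot2^{-(m-j)s}=2^{-(m-1)s},
\]
whatever $j$ is. We lose only one stage out of $m$. The saving arises because every word $y_j$ is used twice: once to pick points, and afterwards to make all later clouds more reliable.

Sampling from a cloud with an inner generator is the composition of \cite{BR94,Gol11,XZ25}, and splitting a seed at an unknown cut point is familiar from somewhere-random sources \cite{NT99}. The new step is to select the outer cloud with the inner seeds already spent, so that the two seed lengths overlap instead of adding.

\subsection{Organization}

Section~\ref{sec:main} gives the construction and proves Theorem~\ref{thm:main}, by way of a stronger statement about products of bounded functions. Section~\ref{sec:more} applies that statement to hitters, two-sided error and samplers, and proves the lower bounds quoted above.

\section{Almost-Optimal Error Reduction}\label{sec:main}

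\subsection{Ingredients and Notation}

Logarithms are base $2$, and $V=\zo^r$. The mean of a function is taken under the uniform distribution. We will construct the following object.

\begin{definition}[Product generator]
A map $G:\zo^\rho\to V^k$ is a \emph{$(p,\Lambda)$-product generator} if $\rho\le r+k\log(1/p)+\Lambda$ and, for all functions $g_1,\dots,g_k:V\to[0,1]$ with means $\mu_1,\dots,\mu_k\ge p$,
\[
2^{-\Lambda}\prod_{i=1}^k\mu_i\ \le\ \E_y\prod_{i=1}^k g_i\big(G(y)_i\big)\ \le\ 2^{\Lambda}\prod_{i=1}^k\mu_i .
\]
\end{definition}

\begin{definition}[Scheme]
A \emph{scheme} provides, for all rational $p,\eta\in(0,1)$, a threshold $k_*(p,\eta)$ and, for all $r\ge1$ and $k\ge k_*(p,\eta)$, a $(p,\eta k)$-product generator with outputs in $(\zo^r)^k$. Its \emph{running time} $T(r,k)$ is a nondecreasing bound on the time to compute $G(y)$ from $y$, including any preprocessing. Constants in the running time may depend on $p$ and $\eta$.
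\end{definition}

\paragraph{The ensemble.}
The only substantial result we import is the following averaging sampler.

\begin{theorem}[{\cite[Corollary 7.3]{RVW00}; see also \cite[Theorem 6.1]{Gol11} and \cite{XZ25}}]\label{thm:rvw}
Fix $\alpha>0$. For every $r$ and all $0<\delta\le\beta<1$, there is a map $\Samp:\zo^n\times\zo^c\to V$, computable in time $\poly(r,1/\beta,\log(1/\delta))$, with
\[
n\le r+(1+\alpha)\log(1/\delta)\qquad\text{and}\qquad 2^c\le\poly(1/\beta,\log(1/\delta)),
\]
such that every $g:V\to[0,1]$ satisfies
\[
\Pr_h\Big[\,\big|\E_z g(\Samp(h,z))-\E g\big|>\beta\,\Big]\le\delta .
\]
\end{theorem}

We call $\beta$ the \emph{accuracy}, $\delta$ the \emph{failure probability}, and the list $\Samp(h,\cdot)$ the \emph{cloud} of $h$. We may increase $n$ or $c$ by ignoring the additional input bits. Writing $h=(u,w)$ with $u\in V$, the cloud of $h$ is the neighborhood of $u$ in the graph $H_w$ of the overview.

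\paragraph{Base scheme.}
On very small domains we use exhaustive search.

\begin{lemma}\label{lem:base}
There is a scheme with running time $2^{2^{O(r+k)}}$.
\end{lemma}

\begin{proof}
Put $\rho=r+\lceil k\log(1/p)\rceil+\lceil\log k\rceil+7$, so that $2^\rho p^k\ge128\,k2^r$. Choose the $2^\rho$ values of $G$ independently and uniformly from $V^k$. Let $R=B_1\times\dots\times B_k$ have density $v$. Bernstein's inequality shows that
\begin{equation}\label{eq:base}
\big|\Pr_y[G(y)\in R]-v\big|\le(v+p^k)/4
\end{equation}
fails with probability at most $2\exp(-2^\rho p^k/35)\le2\exp(-3k2^r)$. There are at most $2^{k2^r}$ choices of $R$, so some $G$ satisfies \eqref{eq:base} for all of them. We find one by trying every map and every $R$.

Given $g_1,\dots,g_k$, let $B_i=\{x:g_i(x)\ge\theta_i\}$ for independent uniform $\theta_i\in[0,1]$. Averaging \eqref{eq:base} over the $\theta_i$ gives
\[
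\Big|\E_y\prod_i g_i(G(y)_i)-\prod_i\mu_i\Big|\le\frac14\Big(\prod_i\mu_i+p^k\Big)\le\frac12\prod_i\mu_i .
\]
Thus $G$ is a $(p,\log k+9)$-product generator, and $\log k+9\le\eta k$ for large $k$.
\end{proof}

\subsection{The Construction}\label{sec:construction}

We turn a given scheme into a faster one. Fix $p$ and $\eta$, and let $k$ be large.

\paragraph{Constants.}
Put $\ell=\log(1/p)$ and $\tau=\eta/24$. Choose rationals $p'$ and $\alpha$ with
\[
2^{-\tau}p\le p'<p\qquad\text{and}\qquad0<\alpha\le\min\{1,\tau/\ell\},
\]
and put $\beta=p-p'$. Choose an integer $c=\Theta(\log k)$ such that Theorem~\ref{thm:rvw}, with these values of $\alpha$ and $\beta$, has clouds of size at most $2^c$ whenever $\log(1/\delta)\le(2\ell+1)k+2$. This choice does not depend on $r$.

\paragraph{Stages.}
Let $b=\lceil c/\tau\rceil$, $m=\lceil k/b\rceil$ and $K=mb$. Since $b=\Theta(\log k)$, for all large $k$ we have
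\begin{equation}\label{eq:large}
K\le2k,\qquad b\ell+4\le\tau K,\qquad 2K\le2^{\tau K},\qquad b\ge k_*(p',\tau),
\end{equation}
where $k_*$ is the threshold of the given scheme. That scheme supplies a $(p',\tau b)$-product generator
\[
I:\zo^s\to(\zo^c)^b .
\]
Its seed length is at most $c+b\log(1/p')+\tau b\le b(\ell+3\tau)$. After padding the seed with unused bits, we may assume
\begin{equation}\label{eq:s}
b\ell\le s\le b(\ell+3\tau).
\end{equation}

\paragraph{Clouds.}
For $j\in[m]$, let $\Samp_j$ be the sampler of Theorem~\ref{thm:rvw} with accuracy $\beta$ and failure probability
\[
\delta_j=2^{-\lceil3\tau K\rceil-\lceil jb\ell\rceil}.
\]
For large $k$ we have $\delta_j\le\beta$ and $\log(1/\delta_j)\le(2\ell+1)k+2$, so we may index its clouds by $\zo^c$. Put $a=\lceil8\tau K\rceil$. By \eqref{eq:large} and \eqref{eq:s},
\[
(1+\alpha)\log(1/\delta_j)\ \le\ 2(3\tau K+2)+jb\ell+\alpha K\ell\ \le\ 8\tau K+(j-1)b\ell\ \le\ a+(j-1)s .
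\]
We may therefore give $\Samp_j$ a first input of exactly $r+a+(j-1)s$ bits.

\begin{definition}[Steered walk]
The seed is $(u,y_0,y_1,\dots,y_m)\in V\times\zo^a\times(\zo^s)^m$. The \emph{history} at stage $j$ is $h_j=(u,y_0,\dots,y_{j-1})$. Stage $j$ outputs the points
\[
v_{(j-1)b+i}=\Samp_j\big(h_j,\ I(y_j)_i\big),\qquad i=1,\dots,b.
\]
The generator $G$ outputs $(v_1,\dots,v_k)$.
\end{definition}

\subsection{Analyzing the Construction}

The main work is in the following lemma, which we prove in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
For all $g_1,\dots,g_K:V\to[0,1]$ with means $\mu_i\ge p$, the steered walk satisfies
\[
2^{-2\tau K-1}\prod_{i=1}^K\mu_i\ \le\ \E\prod_{i=1}^K g_i(v_i)\ \le\ 2^{2\tau K+1}\prod_{i=1}^K\mu_i .
\]
\end{lemma}

\begin{corollary}\label{cor:step}
Given a scheme with running time $T(r,k)$, there is a scheme with running time $\poly(r,k)\cdot T(O(\log k),O(\log k))$.
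\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:key} with $g_i=1$ for $i>k$. By \eqref{eq:large}, the loss in the exponent is $2\tau K+1\le3\tau K\le\eta k$. By \eqref{eq:large} and \eqref{eq:s}, the seed length is
\[
r+a+ms\ \le\ r+K\ell+11\tau K+1\ \le\ r+k\ell+12\tau K\ \le\ r+k\ell+\eta k .
\]
Computing $G$ takes $K$ evaluations of the samplers and $m$ evaluations of $I$, whose parameters are $c,b=O(\log k)$.
\end{proof}

\begin{theorem}\label{thm:product}
There is a scheme with running time $\poly(r,k)$.
\end{theorem}

\begin{proof}
Start from Lemma~\ref{lem:base} and apply Corollary~\ref{cor:step} three times. The successive running times are
\[
\poly(r,k)\,2^{\poly(k)},\qquad\poly(r,k)\,2^{\poly(\log k)},\qquad\poly(r,k)\,2^{\poly(\log\log k)},
\]
and the last is polynomial.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\log(1/p)$ and let $\sigma>0$ be a small rational. Take a $(p,\sigma k)$-product generator from Theorem~\ref{thm:product}, with $k=\lceil\log(1/\delta)/(\ell-\sigma)\rceil$. Given $B$, increase its indicator function to some $g:V\to[0,1]$ of mean exactly $p$. Then
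\[
\Pr_y[G(y)\in B^k]\le\E_y\prod_i g(G(y)_i)\le2^{\sigma k}p^k\le\delta .
\]
The seed length is at most $r+(\ell+\sigma)k$. If $\sigma$ is small in terms of $p$ and $\eta$, both claimed bounds hold for all sufficiently small $\delta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Let $F_j$ be the product of the factors $g_i(v_i)$ that belong to stage $j$, and let $\nu_j$ be the product of the corresponding means. Thus $0\le F_j\le1$ and $p^b\le\nu_j\le1$.

\begin{definition}[Typical history]
The history $h_j$ is \emph{typical} if each of the $b$ functions $g_i$ of stage $j$ has mean within $\beta$ of $\mu_i$ on the cloud $\Samp_j(h_j,\cdot)$.
\end{definition}

We show that atypical histories are rare, and that a typical history makes its stage behave like independent sampling. Put $\xi=2^{-2\tau K}/(2m)$.

\begin{lemma}\label{lem:rare}
For every $j$, $\Pr[h_j\text{ is atypical}]\le\xi\,\nu_1\cdots\nu_j$.
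\end{lemma}

\begin{proof}
The history $h_j$ is a uniformly random input to $\Samp_j$. By a union bound, it is atypical with probability at most $b\delta_j\le b\,2^{-3\tau K}p^{jb}$. Now use $2mb=2K\le2^{\tau K}$ and $p^{jb}\le\nu_1\cdots\nu_j$.
\end{proof}

\begin{lemma}\label{lem:typical}
If $h_j$ is typical, then $2^{-2\tau b}\nu_j\le\E[F_j\mid h_j]\le2^{2\tau b}\nu_j$.
\end{lemma}

\begin{proof}
For each index $i$ of stage $j$, define $\tilde g_i(z)=g_i(\Samp_j(h_j,z))$ on $\zo^c$, and let $\tilde\mu_i$ be its mean. Since $\mu_i\ge p$ and $|\tilde\mu_i-\mu_i|\le p-p'$, we have
\[
\frac{p'}{p}\,\mu_i\ \le\ \tilde\mu_i\ \le\ \Big(2-\frac{p'}{p}\Big)\mu_i\ \le\ \frac{p}{p'}\,\mu_i .
\]
Hence $\tilde\mu_i\ge p'$, and $\prod_i\tilde\mu_i$ is within a factor $2^{\tau b}$ of $\nu_j$. The word $y_j$ is uniform and independent of $h_j$. The guarantee of $I$, applied to the functions $\tilde g_i$, therefore puts $\E[F_j\mid h_j]$ within a factor $2^{\tau b}$ of $\prod_i\tilde\mu_i$.
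\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $W_j=F_1\cdots F_j$, with $W_0=1$. The value $W_{j-1}$ lies in $[0,1]$ and is determined by $h_j$. Splitting according to whether $h_j$ is typical, Lemma~\ref{lem:typical} gives
\begin{align*}
\E W_j&\le2^{2\tau b}\nu_j\,\E W_{j-1}+\Pr[h_j\text{ is atypical}],\\
\E W_j&\ge2^{-2\tau b}\nu_j\,\big(\E W_{j-1}-\Pr[h_j\text{ is atypical}]\big).
\end{align*}
Put $N_j=\E W_j/(\nu_1\cdots\nu_j)$. By Lemma~\ref{lem:rare},
\[
2^{-2\tau b}N_{j-1}-\xi\ \le\ N_j\ \le\ 2^{2\tau b}N_{j-1}+\xi .
\]
Iterating from $N_0=1$, and using $mb=K$ and $m\xi=2^{-2\tau K-1}$, we conclude that
\[
2^{-2\tau K-1}=2^{-2\tau K}-m\xi\ \le\ N_m\ \le\ 2^{2\tau K}(1+m\xi)\le2^{2\tau K+1}.\qedhere
\]
\end{proof}

\section{Hitters, Samplers, and Lower Bounds}\label{sec:more}

In Theorem~\ref{thm:product}, the length $r$ of a single sample is paid only once. We can therefore treat the whole seed of a small procedure as one sample. Both applications below use this.

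\subsection{Hitters for Every Density}

An \emph{$(\eps,\delta)$-hitter} outputs a list of points that meets any fixed $S\subseteq V$ of density at least $\eps$, except with probability $\delta$. Independent sampling needs $\ln(1/\delta)/\ln\frac1{1-\eps}$ points. Theorem~\ref{thm:main} handles constant $\eps$, and the next result allows $\eps$ to tend to zero.

\begin{theorem}
Fix $\eta>0$. There is $\delta_0>0$ such that, for all $r$, all rational $\eps\in(0,1/2]$ and all $\delta\le\delta_0$, there is an $(\eps,\delta)$-hitter that runs in time $\poly(r,1/\eps,\log(1/\delta))$ and uses at most
\[
(1+\eta)\frac{\ln(1/\delta)}{\ln\frac1{1-\eps}}\ \text{ points}
\qquad\text{and}\qquad
r+(1+\eta)\log(1/\delta)+O(\log(1/\eps))\ \text{ random bits}.
\]
\end{theorem}

\begin{proof}
Let $x>0$ be a small rational, depending only on $\eta$.

If $\eps\ge x^2$, round $1-\eps$ up to a multiple $p$ of $x^3$. There are finitely many possible values of $p$, and $\log(1/p)\ge(1-O(x))\log\frac1{1-\eps}$. Apply Theorem~\ref{thm:main} with slack $x$ to the complement of $S$.

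Suppose instead that $\eps<x^2$, and put $b=\lfloor x/\eps\rfloor$, so that $x-x^2\le b\eps\le x$. A \emph{trial} draws a cloud from Theorem~\ref{thm:rvw}, with $\alpha=1$ and $\beta=\delta=x\eps$, and then draws $b$ pairwise independent points $v_1,\dots,v_b$ from the cloud \cite{CG89}. It uses $r+O(\log(1/\eps))$ bits.

Scale the indicator function of $S$ down to a function $f$ of mean $\eps$. The indicator that the trial misses $S$ is at most
\[
\prod_i(1-f(v_i))\le1-\sum_i f(v_i)+\sum_{i<j}f(v_i)f(v_j).
\]
Except with probability $x^3$, the mean of $f$ on the cloud lies in $[(1-x)\eps,(1+x)\eps]$. So the trial misses with probability at most
\[
x^3+1-(x-x^2)(1-x)+\tfrac12x^2(1+x)^2\ \le\ p:=1-x+4x^2 .
\]
Now apply Theorem~\ref{thm:main}, with this $p$ and slack $x$, to the seeds of a trial. It makes at most $(1+O(x))\ln(1/\delta)/x$ trials, each of at most $x/\eps$ points. Since $\ln\frac1{1-\eps}\le(1+x)\eps$, the claim follows for small enough $x$.
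\end{proof}

\subsection{Two-Sided Error and Samplers}

For $p<1/2$, put $J=\frac12\log\frac1{4p(1-p)}$. The majority of $t$ independent runs with error $p$ is wrong with probability $2^{-(J+o(1))t}$. We match this exponent by voting in groups and capping the margin of each group.

\begin{theorem}\label{thm:two-sided}
Fix rationals $p\in(0,1/2)$ and $\eta>0$, and let $\delta$ be sufficiently small. An algorithm that uses $r$ random bits and has two-sided error $p$ can be amplified to error $\delta$ with at most $(1+\eta)\log(1/\delta)/J$ runs and $r+(2+\eta)\log(1/\delta)$ random bits. The additional time is $\poly(r,\log(1/\delta))$.
\end{theorem}

\begin{proof}
Put $\theta=p/(1-p)$. Let $\sigma>0$ be a small rational, and let $b$ be a constant that is large in terms of $p$ and $\sigma$. A \emph{group} consists of $b$ runs whose random strings come from a $(\theta,\sigma b)$-product generator. It uses $r'=r+O(b)$ bits.

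Let $D$ be the number of wrong runs in a group minus the number of correct ones. The function that equals $1$ on wrong strings and $\theta$ elsewhere has mean between $\theta$ and $2p$. Hence
\[
\E\theta^{-D/2}\le2^{\sigma b}(2p)^b\theta^{-b/2}=2^{(\sigma-J)b}.
\]
Let $w$ be the least integer with $\theta^{w/2}\le2^{-Jb}$, and let $D'$ be $D$ truncated to $[-w,w]$. Since $\theta^{-D'/2}\le\theta^{-D/2}+\theta^{w/2}$, we have $\E\theta^{-D'/2}\le2\cdot2^{(\sigma-J)b}$.

Draw the seeds of $m$ groups from a $(\theta^w,m/2)$-product generator over $\zo^{r'}$. In each group, truncate the number of accepting runs minus the number of rejecting runs to $[-w,w]$. Accept if the sum of these values is positive. The answer can be wrong only if $\sum_jD'_j\ge0$.

As a function of the seed of a group, $\theta^{(w-D')/2}$ takes values in $[\theta^w,1]$. Markov's inequality and the product guarantee give
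\[
\Pr\Big[\sum_jD'_j\ge0\Big]\le\E\prod_{j=1}^m\theta^{-D'_j/2}\le2^{m}\big(2\cdot2^{(\sigma-J)b}\big)^m\le2^{-(J-2\sigma)mb}.
\]
By the choice of $w$, the number of random bits is at most
\[
r'+m\big(w\log(1/\theta)+1\big)\le r'+m\big(2Jb+\log(1/\theta)+1\big)\le r+(2J+\sigma)mb+O(b).
\]
Take $m=\lceil\log(1/\delta)/((J-2\sigma)b)\rceil$, with $\sigma$ small in terms of $p$ and $\eta$.
\end{proof}

The same voting rule gives a sampler. Like the median-of-averages sampler of \cite{BGG93}, it is not an averaging sampler.

\begin{corollary}
Fix $\eta\in(0,1)$ and let $\delta$ be sufficiently small. For all $r$ and $\eps\in(0,1/3)$, one can estimate the mean of any $f:V\to[0,1]$ to within $\eps$, except with probability $\delta$, using
\[
O(\log(1/\delta)/\eps^2)\ \text{ queries}
\qquad\text{and}\qquad
r+(2+\eta)\log(1/\delta)+O(\log(1/\eps))\ \text{ random bits},
\]
in time $\poly(r,1/\eps,\log(1/\delta))$. The constant in the number of queries does not depend on $\eta$.
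\end{corollary}

\begin{proof}
Let $\mu=\E f$. A single run draws a cloud with accuracy and failure probability $\eps/2$, and averages $f$ over $O(1/\eps^2)$ pairwise independent points of it. This uses $r+O(\log(1/\eps))$ bits. By Chebyshev's inequality, the estimate is within $\eps$ of $\mu$ with probability at least $2/3$.

Generate runs as in Theorem~\ref{thm:two-sided}, with $p=1/3$, error $\delta/2$ and slack $\eta/2$. For real $z$, let $S(z)$ be the sum of the truncated margins when a run accepts if and only if its estimate is at least $z$. The function $S$ is nonincreasing, and is positive at the smallest estimate. Output the largest estimate $z$ with $S(z)>0$.

Apply the analysis of Theorem~\ref{thm:two-sided} to the two tests ``the estimate is at least $\mu-\eps$'' and ``the estimate exceeds $\mu+\eps$''. Except with probability $\delta$, we have $S(\mu-\eps)>0$, and $S(z)<0$ for every $z>\mu+\eps$. The output then lies in $[\mu-\eps,\mu+\eps]$.
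\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

We finish with the standard arguments showing that both leading constants in Theorem~\ref{thm:main} are optimal, and with the limitation of walks described in the overview. Let $n=|V|$. Say that $G:\zo^\rho\to V^k$ has \emph{error} $\delta$ if $\Pr_y[G(y)\in B^k]\le\delta$ for every $B$ of density at most $p$.

\begin{proposition}
If $G$ has error $\delta<1$ and $n\ge k/p$, then
\[
\delta\ge(p-k/n)^k\qquad\text{and}\qquad\rho\ge r+\log(1/\delta)-\log(2k/p).
\]
\end{proposition}

\begin{proof}
A uniformly random set of size $\lfloor pn\rfloor$ contains any given $k$ points with probability at least $(p-k/n)^k$. Averaging over seeds gives the first bound.

For the second, the outputs of any $\lfloor pn/k\rfloor$ seeds fit in a set of density at most $p$. Since $\delta<1$, there are more seeds than this, and $\delta\ge\lfloor pn/k\rfloor2^{-\rho}\ge(pn/2k)2^{-\rho}$.
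\end{proof}

\begin{proposition}\label{prop:walks}
Let $H_1,\dots,H_{k-1}$ be any $d$-regular graphs on $V$, with $k\ge2$ and $n\ge kd^{k/2}/p$. Let $G$ output a walk that starts at a uniform vertex and takes its $i$-th step in $H_i$. If $G$ has error $\delta$, then the number of random bits used after the first vertex is
\[
(k-1)\log d\ \ge\ \Big(2-\frac2k\Big)\log\frac{p}{2k\delta}.
\]
\end{proposition}

\begin{proof}
The vertex at position $\lceil k/2\rceil$ is uniform. The walks that have a given vertex in that position visit at most $kd^{k/2}$ vertices in total. Choose a set $M$ of $\lfloor pn/(kd^{k/2})\rfloor$ vertices, and let $B$ contain every vertex visited by a walk that is in $M$ at that position. Then $B$ has density at most $p$, and $\delta\ge|M|/n\ge p/(2kd^{k/2})$. Rearranging gives the claim.
\end{proof}

Thus no schedule of $d$-regular graphs fixed in advance can remove the factor of $2$, while a schedule chosen by the history can. We leave open whether the remaining factor of $2$ in Theorem~\ref{thm:two-sided} can be removed without increasing the number of runs.

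\end{document}
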